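\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{nonexample}[equation]{Nonexample}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}

\begin{document}

\title{The cohomology of toric origami manifolds, one leaf at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and Pires proved that a toric origami manifold with acyclic template and coorientable fold has no integral cohomology in odd degrees, and that its integral equivariant cohomology has the GKM description. We give a short proof of both results. They are instances of one vanishing theorem, valid for any equivariant cohomology theory, whose proof consists of a Morse function on a leaf of the template and a diagram with two squares.
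\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cohomology of a toric symplectic manifold is easy to find, because a generic component of the moment map is a Morse function whose indices are all even. Toric origami manifolds, classified by Cannas da Silva, Guillemin and Pires \cite{CGP}, are assembled from toric symplectic pieces glued along a hypersurface where the $2$-form degenerates. The moment map folds along this hypersurface, and its components need no longer be Morse functions. Holm and Pires \cite{HP} showed that the familiar conclusions nevertheless survive when the pieces are arranged in a tree: the cohomology lies in even degrees, and the equivariant cohomology is described by divisibility conditions at the fixed points.

We reprove these results, with integer coefficients and under the same hypotheses (Theorems~\ref{thm:even} and~\ref{thm:gkm}). Like Holm and Pires, we remove one leaf of the tree at a time. Two observations shorten the argument. First, the piece belonging to a leaf has no odd cohomology, either absolute or relative to its boundary, and these two facts alone carry the induction. No multiplicative structure or duality is needed. Second, the induction therefore works in any cohomology theory (Theorem~\ref{thm:vanishing}). Applied to equivariant cohomology relative to the fixed points, and relative to the one-skeleton, it reduces the GKM description to a calculation in a linear representation.

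Section~\ref{sec:background} lists the geometric facts that we use. Section~\ref{sec:even} contains the induction and the theorem on ordinary cohomology, and Section~\ref{sec:equivariant} treats equivariant cohomology. In Section~\ref{sec:earlier} we compare our argument with the earlier proofs and record the ideas we have borrowed.

\section{Toric origami manifolds}\label{sec:background}

Throughout, $\T=(\SS^1)^n$, and we identify the dual of its Lie algebra with $\R^n$ and the weight lattice with $\Z^n$. We write $\ker\alpha\subset\T$ for the kernel of the character with weight $\alpha$.

\subsection{The symplectic case}
A {\bf toric symplectic manifold} is a compact connected symplectic $2n$-manifold with an effective Hamiltonian $\T$-action. The moment map $\Phi$ identifies its orbit space with a {\bf Delzant polytope} $\Delta\subset\R^n$: a convex polytope whose primitive edge vectors at each vertex form a basis of $\Z^n$. We need two standard facts \cite{De}.

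\begin{itemize}
\item[(S1)] Suppose that $\Phi(x)$ is in the relative interior of a face $K$. Then the image of $d\Phi_x$ is the linear space parallel to $K$, and the stabilizer of $x$ is the subtorus whose Lie algebra annihilates this space.
\item[(S2)] Let $\alpha_1,\dots,\alpha_n$ be the primitive edge vectors at a vertex $p$. Near the fixed point over $p$ there are coordinates $z\in\C^n$ in which $\T$ acts linearly with weights $\alpha_i$ and $\Phi(z)=p+\sum_i|z_i|^2\alpha_i$.
\end{itemize}

\subsection{Folds and templates}
An {\bf origami form} on a $2n$-manifold $M$ is a closed $2$-form $\omega$ such that $\omega^n$ vanishes transversally along a hypersurface $Z$, the restriction of $\omega$ to $Z$ has rank $2n-2$, and the kernel of this restriction is tangent to a fibration of $Z$ by oriented circles. We call $Z$ the {\bf fold} and these circles the {\bf null circles}. A {\bf toric origami manifold} is a compact connected manifold with an origami form and an effective Hamiltonian $\T$-action. We always assume that the fold is {\bf coorientable}.

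Such manifolds are classified by {\bf origami templates} \cite[Theorem~3.13]{CGP}. In the formulation of \cite{HP}, a template is a finite connected graph $G$ with a Delzant polytope attached to each vertex. Each edge of $G$ carries a common facet of the polytopes at its ends, called a {\bf fold facet}, near which these two polytopes coincide. Distinct edges at a vertex carry disjoint facets. The template is {\bf acyclic} if $G$ is a tree. The following facts come from the cutting construction and the classification in \cite[\S\S2--3]{CGP}.

\begin{itemize}
\item[(O1)] The orbit space $M/\T$ is obtained by gluing the polytopes along the fold facets. The components of $M\setminus Z$ correspond to the vertices of $G$. Each is isomorphic, as a Hamiltonian $\T$-manifold, to the part of the toric symplectic manifold of its polytope that lies over the complement of the fold facets.
\item[(O2)] The components of $Z$ correspond to the edges of $G$. Let $\cZ$ be one of them, with fold facet $F=\Phi(\cZ)$, and let $\lambda$ be an affine function that is zero on $F$ and positive on the rest of the two adjacent polytopes. Then $\cZ$ has an invariant neighborhood $\cZ\times(-\varepsilon,\varepsilon)$, with $\T$ acting on the first factor, on which $\lambda\circ\Phi(x,t)=t^2$.
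\item[(O3)] Suppose that $\cZ$ corresponds to the edge at a leaf of $G$. Write $M=M_+\cup M_-$ with $M_+\cap M_-=\cZ$, where $M_-$ is the closure of the component of $M\setminus Z$ belonging to the leaf. Collapsing the null circles in $\partial M_+=\cZ$ gives an equivariant quotient map
\[
(M_+,\cZ)\longrightarrow(C_+,\cB),
\]
where $C_+$ is the toric origami manifold whose template is obtained by deleting the leaf and its edge, and $\cB$ is the image of $\cZ$.
\end{itemize}

The neighborhood in (O2) is an equivariant Moser model \cite[Definition~2.12]{CGP}, in which $\omega=\omega|_{\cZ}+d(t^2\theta)$ for a connection form $\theta$. The null circles are the orbits of the circle subgroup normal to $F$. Contracting $\omega$ with the generator of this circle shows that $\lambda\circ\Phi$ is a positive multiple of $t^2$, and we rescale $t$.

\section{Vanishing in odd degrees}\label{sec:even}

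We first name the properties of cohomology that the argument uses. A reader interested only in Theorem~\ref{thm:even} may take $h^*=H^*(-;\Z)$ and $k$ odd throughout this section.

\begin{definition}\label{def:theory}
A {\bf cohomology theory} is a sequence of contravariant functors $h^k$ from pairs of compact Hausdorff $\T$-spaces to abelian groups, with invariance under equivariant homotopy, natural long exact sequences of pairs (and hence of triples), and {\bf excision}: a map $(Y,A)\to(Y',A')$ that sends $Y\setminus A$ bijectively onto $Y'\setminus A'$ induces isomorphisms.
\end{definition}

We let $H^*$ denote \v Cech cohomology, which agrees with singular cohomology on manifolds. It ignores the action and has these properties; for excision see \cite[Theorem~6.6.5]{Sp}.

A {\bf standard cell} is the pair $(D,S)$ formed by the unit ball and the unit sphere in a representation $\C^d$ of $\T$, with $0\le d\le n$, whose weights are part of a basis of $\Z^n$. For $d=0$ it is $(pt,\emptyset)$.

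\begin{lemma}\label{le:leaf}
Let $M_-$ be as in {\rm (O3)}, or let $M_-=M$ if $G$ has a single vertex. If $h^k$ vanishes on all standard cells, then
\[
h^k(M_-)=0\qquad\text{and}\qquad h^k(M_-,\partial M_-)=0.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the polytope of $M_-$, let $F$ be its only fold facet, and let $\lambda$ be as in (O2). If $G$ has a single vertex, put $F=\emptyset$ and $\lambda=1$. Choose an affine function $\kappa$, positive on $\Delta$, such that
\[
u=\lambda/\kappa
\]
takes distinct values at the vertices of $\Delta$ outside $F$. A generic $\kappa$ near $1$ will do, since each equality $\lambda(p)\kappa(q)=\lambda(q)\kappa(p)$ to be avoided is a nontrivial linear condition on $\kappa$.

If $K$ is a face of positive dimension and $y\in K\setminus F$, then $du_y$ is nonzero along $K$. Indeed, put $c=u(y)>0$, so that $du_y=d(\lambda-c\kappa)/\kappa(y)$. If this were zero along $K$, the affine function $\lambda-c\kappa$ would vanish on all of $K$. Then $u$ would take the value $c>0$ at two vertices of $K$, contrary to the choice of $\kappa$.

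Now consider the invariant function $g=\sqrt{u\circ\Phi}$ on $M_-$. It is smooth and positive in the interior. Near the boundary, where we may take $t\geq0$, it equals $t/\sqrt{\kappa\circ\Phi}$ by (O2). So $g$ is smooth there too, and $\partial M_-$ is its regular level set $g^{-1}(0)$. By (S1) and the previous paragraph, only fixed points can be critical. At the fixed point over a vertex $p\notin F$, (S2) gives
\[
g(z)^2=u(p)+\sum_{i=1}^n du_p(\alpha_i)\,|z_i|^2+O(|z|^4),
\]
and every $du_p(\alpha_i)$ is nonzero, by the previous paragraph applied to the edges at $p$. Thus $g$ is a Morse function with distinct critical values, and the positive and negative spaces of each Hessian are sums of coordinate lines.

By equivariant Morse theory \cite[\S4]{W}, passing a nondegenerate critical point changes a sublevel set, up to equivariant deformation retraction, by attaching the unit ball of the negative space along its boundary sphere. So the sublevel sets of $g$ give a filtration
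\[
\partial M_-=N_0\subset N_1\subset\dots\subset N_m=M_-
\]
in which each $h^k(N_i,N_{i-1})$ is the value of $h^k$ on a standard cell, namely zero. The exact sequences of triples give $h^k(M_-,\partial M_-)=0$. The sublevel sets of $-g$ give such a filtration starting from the empty set, so $h^k(M_-)=0$ as well.
\end{proof}

\begin{theorem}\label{thm:vanishing}
Let $M$ be a toric origami manifold with acyclic template and coorientable fold. Let $h^*$ be a cohomology theory and $k$ an integer. If $h^k$ vanishes on all standard cells, then $h^k(M)=0$.
\end{theorem}

\begin{proof}
We use induction on the number of vertices of the tree $G$. Lemma~\ref{le:leaf} covers the case of one vertex. Otherwise choose a leaf, and form $M_\pm$ and $C_+$ as in (O3). Then $h^k(C_+)=0$ by induction. The inclusion $(M_+,\cZ)\to(M,M_-)$ and the quotient map $(M_+,\cZ)\to(C_+,\cB)$ give a commutative diagram
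\[
\xymatrix{
h^k(M,M_-)\ar[r]\ar[d]_{a} & h^k(M_+,\cZ)\ar[d]^{c} & h^k(C_+,\cB)\ar[l]_{\cong}\ar[d]\\
h^k(M)\ar[r]^{b} & h^k(M_+) & h^k(C_+)=0,\ar[l]
}
\]
where the isomorphism is excision. The right square shows that $c=0$, and the left square then gives $b\circ a=0$. But by Lemma~\ref{le:leaf}, the map $a$ is surjective because $h^k(M_-)=0$, and $b$ is injective because $h^k(M,M_+)\cong h^k(M_-,\cZ)=0$. Hence $h^k(M)=0$.
\end{proof}

\begin{theorem}[Holm--Pires {\cite[\S3]{HP}}]\label{thm:even}
If $M$ is a toric origami manifold with acyclic template and coorientable fold, then $H^k(M;\Z)=0$ for all odd $k$.
\end{theorem}

\begin{proof}
A standard cell has cohomology only in degree $2d$, so Theorem~\ref{thm:vanishing} applies.
\end{proof}

The same proof works with any coefficients. Taking $\Z/p$ for each prime $p$ shows that $H^*(M;\Z)$ is also torsion free.

\begin{nonexample}
Lemma~\ref{le:leaf} can fail at a vertex that is not a leaf. The $2$-torus is a toric origami manifold whose template graph is a cycle of length two. Each of its pieces is a cylinder, which has nonzero $H^1$, as does the torus itself.
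\end{nonexample}

\section{The GKM description}\label{sec:equivariant}

Let $H_\T^*(Y,A)=H^*(Y\times_\T E\T,\,A\times_\T E\T;\Z)$ be Borel equivariant cohomology. In any given degree we may replace $E\T$ by a product of spheres of large odd dimension, so this is a cohomology theory in the sense of Definition~\ref{def:theory}. Put $R=H_\T^*(pt)=\Z[x_1,\dots,x_n]$, and regard weights as elements of degree two in $R$. For a primitive weight $\alpha$ we have $H_\T^*(\T/\ker\alpha)=R/(\alpha)$.

For $j=0,1$, let $Y_j\subset Y$ be the closed subset formed by the orbits of dimension at most $j$. Thus $Y_0$ is the fixed set and $Y_1$ is the {\bf one-skeleton}. The functors
\begin{equation}\label{eq:theories}
(Y,A)\longmapsto H_\T^*(Y,A\cup Y_j)
\end{equation}
again form a cohomology theory. They are functorial and homotopy invariant because equivariant maps do not increase the dimension of orbits. They satisfy excision because equivariant bijections preserve it. The exact sequence of $(Y,A)$ is that of the triple $(Y,A\cup Y_j,Y_j)$, since $H_\T^*(A\cup Y_j,Y_j)\cong H_\T^*(A,A_j)$.

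\begin{lemma}\label{le:cell}
For every standard cell $(D,S)$,
\[
H_\T^{\odd}(D,S)=0,\qquad H_\T^{\even}(D,S\cup D_0)=0,\qquad H_\T^{\odd}(D,S\cup D_1)=0.
\]
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_d$ be the weights. By the Thom isomorphism, restriction to $H_\T^*(D)=R$ identifies $H_\T^*(D,S)$ with the ideal generated by the Euler class $\alpha_1\cdots\alpha_d$. This gives the first assertion. For the other two we use the exact sequence of the triple $(D,S\cup D_j,S)$:
\[
H_\T^{k-1}(D,S)\to H_\T^{k-1}(D_j,S_j)\to H_\T^k(D,S\cup D_j)\to H_\T^k(D,S)\to H_\T^k(D_j,S_j).
\]

Let $j=0$ and $k$ be even. Since $(D_0,S_0)=(pt,\emptyset)$, the second group is zero and the last map is injective. So the middle group vanishes.

Let $j=1$ and $k$ be odd, so that the fourth group is zero. The set $D_1$ consists of the origin and the $d$ coordinate discs, so $H_\T^*(D_1)=R$. The set $S_1$ is the disjoint union of the circles $\T/\ker\alpha_i$, which have no odd equivariant cohomology. Hence
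\[
H_\T^{\even}(D_1,S_1)=\ker\Big(R\to\bigoplus_i R/(\alpha_i)\Big)=(\alpha_1\cdots\alpha_d),
\]
where the last equality holds because the $\alpha_i$ are part of a set of polynomial generators of $R$. So the first map is surjective, and again the middle group vanishes.
\end{proof}

Now let $M$ have acyclic template. By (O1) and (O2), its fixed points lie over those vertices of the polytopes that are outside the fold facets, and $M_1$ lies over those edges that are not contained in a fold facet. At a vertex of a fold facet, one such edge arrives from each of the two polytopes, and these two edges are parallel. Joining them up produces paths in $M/\T$. Each path follows a walk without backtracking in the tree $G$, so it cannot close up, and it ends at two distinct fixed points. If $\alpha_e$ is a primitive vector parallel to the path $e$, then all points over the interior of $e$ have stabilizer $\ker\alpha_e$. Thus $M_1$ is a union of $2$-spheres $\SS^2_e$, rotated with weights $\alpha_e$ and meeting only at their poles. The {\bf GKM graph} $\Gamma$ has the fixed points as its vertices and these paths as its edges.

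\begin{theorem}[Holm--Pires {\cite[\S4]{HP}}]\label{thm:gkm}
If $M$ is a toric origami manifold with acyclic template and coorientable fold, then the restriction map $H_\T^*(M;\Z)\to H_\T^*(M^\T;\Z)=\bigoplus_{p\in M^\T}R$ is injective, with image
\[
\big\{\,(f_p)\ \big|\ \alpha_e\text{ divides }f_p-f_q\text{ for every edge }e=(p,q)\text{ of }\Gamma\,\big\}.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:vanishing} to $H_\T^*$ and to the two theories \eqref{eq:theories}. By Lemma~\ref{le:cell},
\[
H_\T^{\odd}(M)=0,\qquad H_\T^{\even}(M,M_0)=0,\qquad H_\T^{\odd}(M,M_1)=0.
\]
The first two equalities show that restriction to $M_0=M^\T$ is injective. The third shows that every class of even degree on $M_1$ extends to $M$.

It remains to decide which tuples $(f_p)$ extend to $M_1$. The obstruction lies in
\[
H_\T^*(M_1,M_0)=\bigoplus_{e=(p,q)}H_\T^*(\SS^2_e,\{p,q\}),
\]
so a tuple extends exactly when it extends over each sphere separately. The sphere $\SS^2_e$ is the union of two invariant discs, centered at $p$ and $q$ and meeting in the orbit $\T/\ker\alpha_e$. By the Mayer--Vietoris sequence, $(f_p,f_q)$ extends over it exactly when $f_p$ and $f_q$ agree in $R/(\alpha_e)$.
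\end{proof}

\section{Relation to earlier work}\label{sec:earlier}

The induction on leaves and the spaces $M_\pm$ and $C_+$ are taken from Holm and Pires \cite{HP}. Their proof of Theorem~\ref{thm:even} also uses the toric manifold $C_-$ of the leaf and the singular space $C=C_+\cup_{\cB}C_-$. It starts from the fact that the cohomology ring of a toric symplectic manifold is generated by the classes of its facets, and proves in turn that
\[
H^*(C_-)\to H^*(\cB),\qquad H^*(C_-)\to H^*(M_-),\qquad H^*(C)\to H^*(M)
\]
are surjective, the second by Poincar\'e duality. They prove injectivity in Theorem~\ref{thm:gkm} by a second induction, and find the image using the exact sequence of Franz and Puppe \cite{FP}. None of these steps is needed above. Even the toric symplectic case is proved along the way, in Lemma~\ref{le:leaf}.

The other known route is through toric topology. Masuda and Panov \cite[Theorem~9.3]{MP} proved that a locally standard torus manifold with face-acyclic orbit space has no odd cohomology, and Holm and Pires showed that these hypotheses hold here \cite[\S5]{HP}. That theorem is more general than Theorem~\ref{thm:even}, and we do not recover it. Its proof uses face rings and a reduction, by repeated blow-ups, to the case where the orbit space is a homology polytope. The later work of Ayzenberg, Masuda, Park and Zeng \cite{AMPZ} on templates with cycles takes Theorem~\ref{thm:even} as its base case.

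Our tools also have precedents. Cannas da Silva, Guillemin and Pires \cite[\S5]{CGP} treated the case of a connected fold with a Morse--Bott function made from the square root of a component of the moment map. We borrow the square root from them. Division by $\kappa$ is the familiar use of a projective transformation to order the vertices of a polytope. The Euler class calculation in Lemma~\ref{le:cell} is the local step in the Morse-theoretic proof of the GKM theorem \cite{GKM} by Tolman and Weitsman \cite{TW}, and in its extension to generalized cohomology theories by Harada, Henriques and Holm \cite{HHH}.

Those last two arguments require a Morse function or a cell decomposition on the whole space, and Holm and Pires point out in \cite[\S4]{HP} that they have neither for $M$. We construct neither. The point of Theorem~\ref{thm:vanishing} is that, once the GKM description is phrased as a vanishing statement, it suffices to have cells on one leaf at a time.

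\end{document}
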